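# Berezin–Toeplitz quantization of symplectic manifolds with one derivative per order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioos, Lu, Ma and Marinescu proved that a product of Toeplitz operators with smooth symbols, built on the low-lying eigenstates of the Bochner Laplacian, has an expansion in powers of $1/p$. We prove that the remainder of order $p^{-N}$ is controlled by $N$ derivatives of each symbol. This holds in operator norm and in all Schatten norms, for matrix-valued symbols, on every prequantized symplectic manifold of bounded geometry. Earlier estimates on general manifolds needed $2N$ derivatives; the count $N$ was known on complex projective space. We also prove a converse: on a compact manifold, the expansion characterizes the Sobolev space $W^{N,q}$ for $1<q<\infty$.

## 1. Introduction

### Setting

Let $(X,\omega)$ be a symplectic manifold of dimension $2n$, with a compatible almost complex structure $J$ and a $J$-invariant Riemannian metric $g^{TX}$. Let $L$ be a Hermitian line bundle with a Hermitian connection such that $\frac{\mathrm i}{2\pi}R^L=\omega$. Let $E$ be a Hermitian vector bundle with a Hermitian connection, and let $\Phi$ be a smooth Hermitian endomorphism of $E$.

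Define $\dot R\in\operatorname{End}(T^{1,0}X)$ by $\langle \dot Rw,w'\rangle=R^L(w,\overline{w'})$. At each point let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $\dot R$, with eigenvalues $a_j>0$. For covectors $\xi,\eta$ put
$$\tau=\sum_j a_j,\qquad \gamma(\xi,\eta)=\sum_j a_j^{-1}\xi(e_j)\,\eta(\bar e_j).$$

Write $C_b^\infty$ for sections that are bounded together with all their covariant derivatives. We assume *bounded geometry*: the injectivity radius is positive, $R^{TX},R^L,R^E,J,\Phi$ are in $C_b^\infty$, and $\mu_0=\inf_{x,j}a_j(x)>0$. These conditions are automatic when $X$ is compact, which is the setting of [ILMM].

The operator $\Delta_{p,\Phi}=\nabla^*\nabla-p\tau+\Phi$ on $L^2(X,L^p\otimes E)$ is essentially self-adjoint, and there is a constant $C_L$ such that
$$\operatorname{Spec}\Delta_{p,\Phi}\subset[-C_L,C_L]\cup[2\mu_0p-C_L,\infty).\tag{1.1}$$
See [GU], [MM1] and [KMM, Theorem 1.1]; the bounded term $\Phi$ only changes $C_L$. We always take $p$ so large that $C_L/p\le\frac14\min(\mu_0,1)$.

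Let $P$ be the spectral projector for $[-C_L,C_L]$. For a section $u$ of $\operatorname{End}E$, put $T_u=PuP$. For a compact Kähler manifold with holomorphic bundles and a suitable $\Phi$, this is the usual quantization on $H^0(X,L^p\otimes E)$ for large $p$.

We write $\mathcal E=C_b^\infty(X,\operatorname{End}E)$ and use Sobolev norms and normalized Schatten norms:
$$|u|_{k,q}=\sum_{j\le k}\|\nabla^ju\|_{L^q},\qquad |u|_k=|u|_{k,\infty},\qquad \|A\|_q=\big(p^{-n}\operatorname{Tr}|A|^q\big)^{1/q}.$$
The norm $\|A\|_\infty=\|A\|$ is the operator norm.

### Known results

The main theorem of [ILMM] gives, for compact $X$, bidifferential operators $C_r$ such that
$$R_N(f,g):=T_fT_g-\sum_{r<N}p^{-r}T_{C_r(f,g)}$$
is $O(p^{-N})$ in operator norm for fixed smooth $f,g$. Here $C_0(f,g)=fg$. For scalar symbols, $C_1(f,g)-C_1(g,f)=\mathrm i\{f,g\}$, where $\{f,g\}=\xi_f(g)$ and $2\pi\iota_{\xi_f}\omega=df$.

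Kordyukov also proved this expansion [Ko1] and extended it to bounded geometry [Ko2]. Earlier work includes [BG, BMS, BU, MM2].

The best previous results on the regularity required of $f$ and $g$ are as follows.

* Barron, Ma, Marinescu and Pinsonnault [BMMP] proved $[T_f,T_g]=\frac{\mathrm i}pT_{\{f,g\}}+O(p^{-2})$ for $C^4$ symbols, in spin$^c$ quantization.
* Charles [Ch], for his class of quantizations of compact symplectic manifolds and scalar symbols, proved that $C_r$ has total order at most $2r$ and that
$$\|R_N(f,g)\|\le Cp^{-N}\sum_{j=0}^{2N}|f|_j|g|_{2N-j}.$$
* Charles and Polterovich [CP] bounded the commutator remainder by $Cp^{-2}(|f|_1|g|_3+|f|_2|g|_2+|f|_3|g|_1)$. On Bargmann space they estimated $R_N$ for $f\in C_b^{2N}$ and $g\in C_b^N$.
* Aschieri, Ruba and Solovej [ARS] obtained estimates with $N$ derivatives of each symbol on complex projective space with the Fubini–Study metric. Their proof uses representation theory. It covers Schatten norms and gives sharp constants.

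For recent work on the first terms of the expansion, see [Q, Fa].

### New results

**Theorem 1.** *Let $X$ have bounded geometry.*

*(a) The operator $C_r$ has $C_b^\infty$ coefficients and order at most $r$ in each argument. The symbol of its part of order $(r,r)$ is $\gamma(\xi,\eta)^r/r!$ times the product of $\operatorname{End}E$.*

*(b) Let $N\ge1$ and $\alpha,\beta\in\{N-1,N\}$. Let $q,q_1,q_2\in[1,\infty]$ satisfy $1/q=1/q_1+1/q_2$. Then, for all $f\in W^{\alpha,q_1}$ and $g\in W^{\beta,q_2}$,*
$$\|R_N(f,g)\|_q\le C\,p^{-(\alpha+\beta)/2}\,|f|_{\alpha,q_1}\,|g|_{\beta,q_2},\tag{1.2}$$
*with $C$ independent of $p,f,g$. In particular,*
$$\|R_N(f,g)\|\le Cp^{-N}|f|_N|g|_N .$$

Part (a) says that the star product is *natural* in the sense of Gutt and Rawnsley [GR]. For scalar Kähler quantization this follows from the identification in [KS]. To my knowledge, (a) is new for the Bochner quantization of non-Kähler manifolds, and (b) with $N\ge2$ is new even for general compact Kähler manifolds. Our constants are not explicit, so we do not improve the constants of [ARS] on projective space.

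Both the rates and the regularity are optimal.

**Theorem 2.** *Let $X$ be compact and $N\ge1$.*

*(a) In every case of Theorem 1(b), the norm of the bilinear map $R_N$ is at least $c\,p^{-(\alpha+\beta)/2}$ for large $p$, with $c>0$.*

*(b) Let $1<q<\infty$ and $f\in L^q(X,\operatorname{End}E)$. Then $f\in W^{N,q}$ if and only if, for every smooth scalar $g$, there are $c_0,\dots,c_{N-1}\in L^q(X,\operatorname{End}E)$ such that*
$$\Big\|T_fT_g-\sum_{r<N}p^{-r}T_{c_r}\Big\|_q=O(p^{-N}).\tag{1.3}$$

In particular, if (1.3) holds in operator norm for every smooth $g$, with bounded $f$ and $c_r$, then $f\in W^{N,q}$ for all $q<\infty$.

**Corollary 3.** *Let $X$ be compact.*

*(a) In operator norm, (1.2) holds for all real $\alpha,\beta\in[N-1,N]$, with Hölder norms at non-integer orders. If $f,g\in C^k$, then $\|R_{k+1}(f,g)\|=o(p^{-k})$.*

*(b) For scalar $f,g$ and $\alpha,\beta\in[1,2]$,*
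$$\Big\|[T_f,T_g]-\tfrac{\mathrm i}pT_{\{f,g\}}\Big\|\le Cp^{-(\alpha+\beta)/2}|f|_\alpha|g|_\beta .$$
*Thus the $O(p^{-2})$ correspondence principle holds for $C^{1,1}$ symbols.*

*(c) The families $\sum_{r<N}p^{-r}T_{f_r}+O(p^{-N})$ on $\operatorname{Ran}P$, with $f_r\in W^{N-r,\infty}$, form an algebra.*

*(d) (Egorov's theorem.) Let $f\in C^{1,1}(X,\mathbb R)$ have Hamiltonian flow $\varphi_t$, and let $g$ be a Lipschitz function. Then*
$$\big\|e^{-\mathrm itpT_f}T_ge^{\mathrm itpT_f}-T_{g\circ\varphi_t}\big\|\le Cp^{-1/2}e^{C|f|_2|t|}\,|g|_1 .$$

The proof of Theorem 1 uses the gap (1.1) and no Bergman kernel asymptotics. We first find corrected Cauchy–Riemann equations that hold on $\operatorname{Ran}P$ to any order (§3). They yield a remainder estimate with no derivatives at all on one of the two symbols (§§4–5). A dyadic decomposition then balances the derivatives.

## 2. Analytic preliminaries

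Put
$$\hbar=1/p,\qquad h=\sqrt\hbar,\qquad H=\hbar\Delta_{p,\Phi},\qquad\Lambda=H+2\ge1 .$$
By (1.1),
$$\|HP\|\le C_L\hbar\le\tfrac14\min(\mu_0,1),\qquad H\ge\mu_0\ \text{ on }\ker P.\tag{2.1}$$

Constants never depend on $p$. Vector fields are complex and of class $C_b^\infty$. The letter $F$ denotes a differential operator on sections of $\operatorname{End}E$, independent of $p$, with $C_b^\infty$ coefficients. An inequality whose right side is infinite is vacuous.

The metric $p\,g^{TX}$ and the bundle $L^p\otimes E$ have bounded geometry uniformly in $p$. The operator $H$ is their Bochner Laplacian plus a uniformly $C^\infty$-bounded potential. The elliptic and Sobolev estimates on unit balls of this metric therefore give
$$\|\Lambda^ms\|_{L^2}\asymp\sum_{j\le2m}\|(h\nabla)^js\|_{L^2},\qquad \sup|s|\le Ch^{-n}\|\Lambda^ns\|_{L^2}.\tag{2.2}$$
In particular $\operatorname{Ran}P\subset L^2\cap L^\infty$, so $T_u$ is defined by its sesquilinear form for every $u\in L^q$.

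For a family $K$ of operators on $L^2$, write $K=\mathcal O(h^M)$ if $\|\Lambda^mK\|\le C_mh^M$ for every $m\ge0$. Then $P=\mathcal O(1)$. By (2.2), these classes are preserved by left multiplication by a fixed $u\in\mathcal E$ or by $h\nabla_Y$.

**Lemma 2.1.** *Let $1\le q\le\infty$, let $K,K'=\mathcal O(1)$, and let $F$ have order at most $j$. Then*

1. $\|\Lambda^{-n}u\Lambda^{-n}\|_q\le C|u|_{0,q}$, *and hence* $\|T_u\|_q\le C|u|_{0,q}$, *for* $u\in L^q$;
2. $\|K^*(Fu)K'\|_q\le Ch^{-j}|u|_{0,q}$ *for* $u\in\mathcal E$;
3. $\|\Lambda^n(Fu)K\|_q\le C\sum_{i=0}^{4n}h^i|u|_{j+i,q}$ *for* $u\in\mathcal E$.

*Proof.* (1) The case $q=\infty$ is clear. By the second estimate in (2.2), the Hilbert–Schmidt norm of $v\Lambda^{-n}$ is at most $Ch^{-n}\|v\|_{L^2}$. Factoring $u=v_1^*v_2$ by pointwise polar decomposition gives the case $q=1$. The other cases follow by interpolation.

(2) For $j=0$, use (1). In general, $Fu$ is a finite sum of terms $\nabla_{Y_1}\cdots\nabla_{Y_i}(F_0u)$, with $i\le j$ and $F_0$ of order zero. Remove the derivatives one at a time with the identity
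$$K^*(h\nabla_Yv)K'=\big((h\nabla_Y)^*K\big)^*vK'-K^*v\,(h\nabla_YK').$$

(3) By Leibniz's rule, $\Lambda^{2n}(Fu)K$ is a finite sum of terms $h^i(F_iu)K_i$, with $i\le4n$, $\operatorname{ord}F_i\le j+i$ and $K_i=\mathcal O(1)$. Multiply on the left by $\Lambda^{-n}$ and apply (1). ∎

**Lemma 2.2.** *If $u\in\mathcal E$ and $\|T_u\|\to0$, then $u=0$.*

*Proof.* Fix $x_0$. Use normal coordinates $z$ adapted to $e_1,\dots,e_n$, and trivialize the bundles by radial parallel transport. For $v\in E_{x_0}$ put
$$s_v=h^{-n}\chi(z)\exp\Big(-\frac1{4\hbar}\sum_ja_j|z_j|^2\Big)v,$$
where the cutoff $\chi$ equals $1$ near $0$.

In the variable $z/h$, the operator $H$ is the magnetic Laplacian with constant field $R^L_{x_0}$, minus $\tau(x_0)$, plus $h$ times a second-order operator with uniformly polynomially bounded coefficients. The Gaussian is a ground state of the constant-field Laplacian, with energy $\tau(x_0)$. Hence $\|Hs_v\|=O(h)$, and (2.1) gives $\|(1-P)s_v\|=O(h)$. Therefore $\langle T_us_v,s_{v'}\rangle\to c\langle u(x_0)v,v'\rangle$ with $c>0$. ∎

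## 3. Corrected Cauchy–Riemann equations

### A filtered algebra

Choose sections $w_1,\dots,w_d$ of $T^{1,0}X$ such that $Y=\sum_i\langle Y,w_i\rangle w_i$ for all $Y\in T^{1,0}X$. To construct them, take a uniform cover by small balls and a subordinate partition $\sum\chi_\nu^2=1$, and multiply local orthonormal frames by $\chi_\nu$. If $X$ is not compact, split the cover into finitely many families of disjoint balls and sum within each family.

Put $D_Y=\hbar\nabla_Y$, $D_i=D_{w_i}$ and $\bar D_i=D_{\bar w_i}$. For $u\in\mathcal E$,
$$\begin{gathered}{}[D_Y,u]=\hbar\nabla_Yu,\qquad D_Y^*=-D_{\bar Y}-\hbar\operatorname{div}\bar Y,\\ [D_Y,D_{Y'}]=\hbar R^L(Y,Y')+\hbar D_{[Y,Y']}+\hbar^2R^E(Y,Y').\end{gathered}\tag{3.1}$$

A *word* $V$ is a possibly empty product of the letters $D_i,\bar D_i$. Its length is $|V|$. A *monomial* $\hbar^kuV$, with $k\ge0$ and $u\in\mathcal E$, has *weight* $2k+|V|$. Let $\mathcal S_m$ be the space of finite sums of monomials of weight at least $m$. Uniqueness of such representations is never needed.

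By (3.1) and (2.2),
$$\mathcal S_m\mathcal S_{m'}\subset\mathcal S_{m+m'},\qquad\mathcal S_m^*=\mathcal S_m,\qquad\mathcal S_m\,\mathcal O(h^M)\subset\mathcal O(h^{M+m}).$$

For $I=(i_1,\dots,i_l)$ write $|I|=l$ and $D_I=D_{i_1}\cdots D_{i_l}$, and define $\bar D_I$ similarly. Every word $V$ is a sum of *ordered* monomials $\hbar^kuD_I\bar D_{I'}$ of weight at least $|V|$. This follows by induction on the length, since the commutators in (3.1) shorten words without lowering the weight.

### Commutators with $H$

Let $\delta A=[H,A]$. For a fixed vector field $Z$,
$$H=-\hbar^{-1}\sum_i(D_i\bar D_i+\bar D_iD_i)+D_Z-\tau+\hbar\Phi .$$
Hence, for an operator $F_2$ of order two,
$$\delta u=-2\sum_i\big((\nabla_{\bar w_i}u)D_i+(\nabla_{w_i}u)\bar D_i\big)+\hbar F_2u.\tag{3.2}$$
Similarly,
$$\delta D_Y\equiv2\sum_i\big(R^L(Y,\bar w_i)D_i+R^L(Y,w_i)\bar D_i\big)\pmod{\mathcal S_2}.$$
Since $\delta$ is a derivation, it preserves each $\mathcal S_m$.

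Let $\varpi:\mathbb C^d\to T^{1,0}X$ send the standard basis to $(w_i)$, so that $\varpi\varpi^*=1$. Define the Hermitian matrix function
$$\theta=2\varpi^*\dot R\varpi+1-\varpi^*\varpi\ \ge\ \min(2\mu_0,1).$$
Then $2\dot Rw_i=\sum_j\theta_{ji}w_j$. Since $R^L$ has type $(1,1)$,
$$\delta D_i\equiv D_{2\dot Rw_i}=\sum_j\theta_{ji}D_j,\qquad\delta\bar D_i\equiv-\sum_j\theta_{ij}\bar D_j\pmod{\mathcal S_2}.\tag{3.3}$$

On $(\mathbb C^d)^{\otimes l}$, let $\theta^{(l)}$ be the sum of the actions of $\theta$ on the $l$ factors. For $l\ge1$ it is uniformly positive, so its inverse is in $C_b^\infty$. For any family $v=(v_I)_{|I|=l}$ in $\mathcal E$,
$$\delta\sum_Iv_ID_I=\sum_I(\theta^{(l)}v)_ID_I+\sum_I(\delta v_I)D_I+\sum_Iv_IU_I,\tag{3.4}$$
where the $U_I\in\mathcal S_{l+1}$ do not depend on $v$.

In the Kähler case $\bar D_iP=0$. The next lemma replaces this identity. It is a semiclassical analogue of the annihilating operators for the generalized Szegő projectors of Boutet de Monvel and Guillemin [BG].

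**Lemma 3.1.** *For each $M\ge1$ there are $Q_i,Q_i'\in\mathcal S_2$ and $K_i,K_i'=\mathcal O(h^M)$ such that*
$$\bar D_iP=Q_iP+K_i,\qquad PD_i=PQ_i'+(K_i')^*.$$

*Proof.* The second identity follows from the first by taking adjoints. We prove the first by induction. For $M=1$, take $Q_i=0$. Suppose it holds for $M$.

For a column $A=(A_1,\dots,A_d)$ of operators, put $\delta'A=(H+\theta)A-AH$. By (3.3), the column $\bar D=(\bar D_i)$ satisfies $\delta'\bar D\in\mathcal S_2^d$.

We claim that for $A\in\mathcal S_m^d$ with $m\ge2$ there are $B\in\mathcal S_m^d$ and $A'\in\mathcal S_{m+1}^d$ such that
$$AP=(\delta'B)P+A'P+\mathcal O(h^{M+1}).\tag{3.5}$$
It suffices to treat ordered monomials of weight exactly $m$. There are two cases.

* A monomial ending in $\bar D_j$ has the form $U\bar D_j$ with $U\in\mathcal S_{m-1}\subset\mathcal S_1$. The induction hypothesis gives $U\bar D_jP=UQ_jP+\mathcal O(h^{M+1})$, and $UQ_j\in\mathcal S_{m+1}$.
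* The remaining monomials can be grouped into columns $A_i=\hbar^k\sum_{|I|=l}u_{iI}D_I$. Put $v=(\theta^{(l+1)})^{-1}u$ and $B_i=\hbar^k\sum_Iv_{iI}D_I$. By (3.2) and (3.4), $A-\delta'B\in\mathcal S_{m+1}^d$.

This proves (3.5). Apply it repeatedly, starting with $A=\delta'\bar D$, until the weight reaches $M+1$. We obtain $\widetilde Q\in\mathcal S_2^d$ such that $K=(\bar D-\widetilde Q)P$ satisfies
$$(H+\theta)K=K\,HP+\mathcal O(h^{M+1}).\tag{3.6}$$

By (2.1), $H+\theta$ is bounded below by a positive constant. Its inverse preserves each class $\mathcal O(h^j)$, because $\Lambda s=(H+\theta)s+(2-\theta)s$ gives
$$\|\Lambda^{m+1}s\|\le\|\Lambda^m(H+\theta)s\|+C\|\Lambda^ms\|.$$
Since $\|HP\|=O(h^2)$, equation (3.6) improves $K=\mathcal O(h^j)$ to $K=\mathcal O(h^{\min(j+2,M+1)})$. Starting from $K=\mathcal O(h)$, we get $K=\mathcal O(h^{M+1})$. ∎

## 4. Two expansions

The first expansion is an integration by parts in which every derivative of the symbol comes with a full power of $\hbar$.

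**Lemma 4.1.** *Let $V$ be a word of length $l$, and let $M\ge1$. There are finitely many differential operators $F_r$, indexed by integers $r\ge l/2$, with*
$$\operatorname{ord}F_r\le\min(r,2r-l),$$
*such that for all $u\in\mathcal E$ and $1\le q\le\infty$,*
$$\Big\|PuVP-\sum_r\hbar^rT_{F_ru}\Big\|_q\le Ch^M|u|_{0,q}.$$
*If $V=D_I$ and $l\ge1$, only indices $r>l/2$ occur.*

*Proof.* Call an expression $A=\hbar^k(Fu)V'$ of weight $m=2k+|V'|$ *admissible* if
$$m\ge l,\qquad\operatorname{ord}F\le\min(k,m-l).$$
The expression $uV$ is admissible.

Replacing $V'$ by a monomial of weight at least $|V'|$ preserves admissibility. Indeed, the coefficient of that monomial is absorbed into $F$, and neither $k$ nor $m$ decreases. Commuting a letter across $Fu$ also preserves admissibility. In the extra term, $k$ and $m$ increase by one and the order increases by at most one.

Let $A$ be admissible with $V'=D_I\bar D_{I'}$ nonempty. We rewrite $PAP$ using Lemma 3.1.

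* If $V'$ ends in $\bar D_j$, replace $\bar D_jP$ by $Q_jP+K_j$.
* Otherwise $V'=D_iV''$. Write
$$A=D_i\,\hbar^k(Fu)V''-\hbar^{k+1}(\nabla_{w_i}Fu)V''.$$
Replace $PD_i$ by $PQ_i'+(K_i')^*$, and move the letters of $Q_i'$ to the right of $Fu$.

In both cases $PAP$ becomes a finite sum of terms $PA'P$, with $A'$ admissible of weight at least $m+1$, plus an error. By Lemma 2.1(2), the error has norm at most
$$Ch^{M+2k-\operatorname{ord}F}|u|_{0,q}\le Ch^M|u|_{0,q}.$$

Now alternate ordering the words with this rewriting. After finitely many steps, each term either has an empty word or has weight $m\ge2M$. Terms of the first kind are the $\hbar^rT_{F_ru}$, and admissibility gives the bound on their order. Terms of the second kind have norm at most $Ch^{m-k}|u|_{0,q}\le Ch^M|u|_{0,q}$, by Lemma 2.1(2) and $k\le m/2$.

If $V=D_I$ is nonempty, the first step already raises the weight. This gives the last assertion. ∎

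The second expansion represents $T_g$ by a differential operator applied to $\operatorname{Ran}P$.

Let $\mathcal M_m$ be the space of finite sums of linear maps
$$g\longmapsto\hbar^k(Fg)V,\qquad 2k+|V|\ge\max(m,\operatorname{ord}F).$$
Ordering the words preserves $\mathcal M_m$. By (3.2) and (3.3), $\delta\mathcal M_m\subset\mathcal M_m$.

Let $\mathcal N_M$ be the space of families of linear maps $g\mapsto K(g)$, defined on $\mathcal E$, such that for some $M'$ and all $q$,
$$\|\Lambda^nK(g)\|_q\le C\sum_{j=M}^{M'}h^j|g|_{j,q}.$$
Lemma 2.1(3) shows that
$$(Fg)\,\mathcal O(h^m)\in\mathcal N_M\quad\text{if }m\ge\max(M,\operatorname{ord}F).\tag{4.1}$$
In particular, $\mathcal M_MP\subset\mathcal N_M$.

**Lemma 4.2.** *For every $M\ge1$ there is $A\in\mathcal M_0$ such that $T_g-A(g)P\in\mathcal N_M$.*

*Proof.* Let $H_\perp^{-1}$ be $H^{-1}$ on $\ker P$ and zero on $\operatorname{Ran}P$. Put
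$$\Gamma(A)=(1-P)AP,\qquad GK=\sum_{i\ge0}(H_\perp^{-1})^{i+1}K\,(HP)^i.$$
By (2.1) the series converges geometrically. Both $G$ and left multiplication by $1-P$ preserve $\mathcal N_M$. Since $\Gamma(\delta A)=H\Gamma(A)-\Gamma(A)HP$, the series telescopes to give
$$G\,\Gamma(\delta A)=\Gamma(A).\tag{4.2}$$

Let $\mathcal G_m$ be the span of the maps $G^j\Gamma(A)$, with $j\ge0$ and $A\in\mathcal M_m$. We claim that
$$\mathcal G_m\subset\mathcal M_0P+\mathcal G_{m+1}+\mathcal N_M\qquad(0\le m<M).\tag{4.3}$$
This implies the lemma, because $T_g=gP-\Gamma(g)$ and $\mathcal G_M\subset\mathcal N_M$.

It suffices to consider $G^j\Gamma(A)$ for $A=\hbar^k(Fg)D_I\bar D_{I'}$ of weight exactly $m$. Then $\operatorname{ord}F\le m<M$.

*Case 1: $I'$ is nonempty.* Apply Lemma 3.1 to the last letter. By (4.1), $AP\in\mathcal M_{m+1}P+\mathcal N_M$. Hence $G^j\Gamma(A)\in\mathcal G_{m+1}+\mathcal N_M$.

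*Case 2: $I$ and $I'$ are empty.* By (3.2), $\delta A\in\mathcal M_{m+1}$. By (4.2),
$$G^j\Gamma(A)=G^{j+1}\Gamma(\delta A)\in\mathcal G_{m+1}.$$

*Case 3: $I'$ is empty and $|I|=l\ge1$.* Apply $(\theta^{(l)})^{-j}$ to the family of coefficients of $A$. By (3.2) and (3.4), this gives
$$B=\hbar^k\sum_{|I''|=l}(F_{I''}g)D_{I''},\qquad\operatorname{ord}F_{I''}\le m,\qquad A-\delta^jB\in\mathcal M_{m+1}.$$
By (4.2),
$$G^j\Gamma(A)\equiv\Gamma(B)=BP-PBP\pmod{\mathcal G_{m+1}}.$$
The term $BP$ lies in $\mathcal M_0P$. For $PBP$, apply Lemma 4.1 with $u=F_{I''}g$. We get $PBP=PB'P+K(g)$, where $B'$ is a sum of terms $\hbar^{k+r}F_rF_{I''}g$ with $2r>l$.

Each of these terms has weight $2k+2r>m$ and order at most $(2r-l)+m=2k+2r$. Thus $B'\in\mathcal M_{m+1}$, and
$$PB'P=B'P-\Gamma(B')\in\mathcal M_0P+\mathcal G_{m+1}.$$
Finally, $K(g)=PK(g)$ and $\|K(g)\|_q\le Ch^M|g|_{m,q}$, so $K\in\mathcal N_M$. This proves (4.3). ∎

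## 5. Proof of Theorem 1

### An estimate with no derivatives on one symbol

**Proposition 5.1.** *There are unique bidifferential operators $C_r$ with $C_b^\infty$ coefficients such that $\|R_N(f,g)\|=O(\hbar^N)$ for all $N$ and all fixed $f,g\in\mathcal E$. The operator $C_r$ has order at most $r$ in each argument. For each $N\ge1$ there is $N'$ such that, with $q,q_1,q_2$ as in Theorem 1,*
$$\|R_N(f,g)\|_q\le C\,|f|_{0,q_1}\sum_{j=N}^{N'}h^j|g|_{j,q_2}\qquad(f,g\in\mathcal E).\tag{5.1}$$
*The same estimate holds with all derivatives on $f$ instead of $g$.*

*Proof.* Take $M=2N$ and write $T_g=A(g)P+K(g)$ as in Lemma 4.2. By (4.1), we may assume that all monomials of $A$ have weight less than $M$. Hölder's inequality gives
$$\|PfK(g)\|_q\le\|Pf\Lambda^{-n}\|_{q_1}\|\Lambda^nK(g)\|_{q_2}.$$
By Lemma 2.1(1), this has a bound of the form (5.1).

Let $\hbar^k(Fg)V$ be a monomial of $A$, of weight $m=2k+l$, where $l=|V|$. Apply Lemma 4.1 with $u=f\cdot Fg$. The error is at most $Ch^M|f|_{0,q_1}|g|_{M,q_2}$, and the main terms are
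$$\hbar^{k+r}T_{F_r(f\cdot Fg)}.\tag{5.2}$$
By Lemma 2.1(2), the norm of (5.2) is at most $Ch^e|f|_{0,q_1}|g|_{m,q_2}$, where
$$e=2k+2r-\min(r,2r-l)\ \ge\ \max(k+r,\,m).$$
If $k+r\ge N$, this too has the form (5.1).

For $\nu<N$, define $C_\nu(f,g)$ as the sum of the expressions $F_r(f\cdot Fg)$ with $k+r=\nu$. Then (5.1) holds, and $C_\nu$ has order at most $\nu$ in $f$.

For fixed $f,g\in\mathcal E$, every discarded term is $O(\hbar^N)$ in operator norm. For the errors this is because $M=2N$, and for (5.2) it is because $k+r\ge N$. Lemma 2.2 now shows that the coefficients are unique. In particular they do not depend on $N$, and they agree with those of [ILMM].

Uniqueness and $(T_fT_g)^*=T_{g^*}T_{f^*}$ give $C_r(f,g)^*=C_r(g^*,f^*)$. This proves the order bound in $g$ and the symmetric form of (5.1). ∎

### The remainder estimate

Fix $N$. There are linear smoothing operators $S_t$, for $0<t\le1$, mapping every $L^q$ into $\mathcal E$, such that for integers $0\le\alpha\le N$,
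$$\begin{aligned}|S_tu|_{j,q}&\le C_jt^{\alpha-j}|u|_{\alpha,q}&&(j\ge\alpha),\\ |u-S_tu|_{j,q}&\le Ct^{\alpha-j}|u|_{\alpha,q}&&(j\le\alpha).\end{aligned}\tag{5.3}$$
The construction is standard. Use a uniform partition of unity and, in each trivialized chart, convolve at scale $t$ with a smooth kernel of small compact support. Choose the kernel to have integral one and vanishing moments of orders $1,\dots,N$. Young's inequality and Taylor's formula give (5.3).

Estimate (5.1) remains true for $f\in W^{N-1,q_1}$ and $g\in\mathcal E$. Indeed, as $t\to0$, the derivatives of $S_tf$ of order less than $N$ converge to those of $f$ in $L^{q_1}$, or weak-$*$ if $q_1=\infty$. So $R_N(S_tf,g)\to R_N(f,g)$ in the weak operator topology for fixed $p$, and Schatten norms are lower semicontinuous in that topology. The symmetric estimate extends in the same way.

Now normalize $|f|_{\alpha,q_1}=|g|_{\beta,q_2}=1$. Put $f^\flat=S_hf$ and $f^\sharp=f-f^\flat$, and split $g$ likewise. We bound each of the four resulting terms by $Ch^{\alpha+\beta}$.

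*Two rough factors.* For $r<N$ we have $r\le\alpha,\beta$. The order bound on $C_r$, Lemma 2.1(1) and (5.3) give
$$\|R_N(f^\sharp,g^\sharp)\|_q\le C\sum_{r<N}h^{2r}h^{\alpha-r}h^{\beta-r}\le Ch^{\alpha+\beta}.$$

*One rough factor.* By (5.1) and (5.3),
$$\|R_N(f^\sharp,g^\flat)\|_q\le Ch^\alpha\sum_{j=N}^{N'}h^jh^{\beta-j}\le Ch^{\alpha+\beta}.$$
The term $R_N(f^\flat,g^\sharp)$ is symmetric.

*Two smooth factors.* Put $M=2N+1$. Then
$$R_N(f^\flat,g^\flat)=\sum_{N\le r<M}\hbar^rT_{C_r(f^\flat,g^\flat)}+R_M(f^\flat,g^\flat).$$
Each term of the sum has norm at most $Ch^{2r}h^{\alpha-r}h^{\beta-r}=Ch^{\alpha+\beta}$.

For the last term, put $t_i=2^ih$ for $0\le i\le i_0$, where $\frac12<t_{i_0}\le1$. Set
$$f_i=S_{t_i}f-S_{t_{i+1}}f\quad(i<i_0),\qquad f_{i_0}=S_{t_{i_0}}f,$$
and define $g_i$ in the same way. Then $f^\flat=\sum f_i$ and $g^\flat=\sum g_i$. By (5.3), for all $j\ge0$,
$$|f_i|_{j,q_1}\le C_jt_i^{\alpha-j},\qquad|g_i|_{j,q_2}\le C_jt_i^{\beta-j}.$$
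Apply Proposition 5.1 to $R_M(f_i,g_k)$, putting the derivatives on the factor with the larger index. Since $h\le t_i$ for all $i$, and $\alpha+\beta\le M-1$,
$$\|R_M(f_i,g_k)\|_q\le Ct_i^\alpha t_k^\beta\,2^{-M\max(i,k)}\le Ch^{\alpha+\beta}\,2^{-\max(i,k)}.$$
The sum of $2^{-\max(i,k)}$ over all $i,k\ge0$ is finite. This proves Theorem 1(b).

### The leading symbols

We first compute $C_1$. For fixed $g\in\mathcal E$, put
$$B_g=-\sum_i(\nabla_{\bar w_i}g)D_{\dot R^{-1}w_i}.$$
By (3.2) and (3.3),
$$\delta(g-B_g)\equiv-2\sum_i(\nabla_{w_i}g)\bar D_i\pmod{\mathcal S_2}.$$
Lemma 3.1 gives $\bar D_iP=\mathcal O(h^2)$, so (4.2) gives $\Gamma(g-B_g)=O(h^2)$. Also $PB_gP=O(h^2)$, by Lemma 4.1. Hence $(1-P)gP=B_gP+O(h^2)$, and
$$T_{fg}-T_fT_g=\big((1-P)f^*P\big)^*(1-P)gP=PB_{f^*}^*B_gP+O(h^3).$$
For $Y,Y'$ of type $(1,0)$, (3.1) gives $D_Y^*D_{Y'}P=\hbar\langle\dot RY',Y\rangle P+\mathcal O(h^3)$. Substituting this and using Lemma 2.2, we find
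$$C_1(f,g)=-\sum_ja_j^{-1}\,\nabla_{e_j}f\;\nabla_{\bar e_j}g.\tag{5.4}$$

Let $\sigma_r(\xi,\eta)$ be the symbol of the part of $C_r$ of order $(r,r)$. It is a bilinear map on $\operatorname{End}E_x$, homogeneous of degree $r$ in each covector. We have $\sigma_0(A,B)=AB$, and (5.4) gives $\sigma_1=\gamma\sigma_0$.

By uniqueness of the coefficients, the product $\sum\hbar^rC_r$ is associative. The terms of total order $2r$ in the associativity identity give
$$\sum_{i+j=r}\sigma_i(\xi+\eta,\zeta)\big(\sigma_j(\xi,\eta)(A,B),1\big)=\sum_{i+j=r}\sigma_i(\xi,\eta+\zeta)\big(A,\sigma_j(\eta,\zeta)(B,1)\big).$$
The part that is linear in $\zeta$ reads
$$\gamma(\xi+\eta,\zeta)\,\sigma_{r-1}(\xi,\eta)=\zeta\cdot\partial_\eta\sigma_r(\xi,\eta)+\gamma(\eta,\zeta)\,\sigma_{r-1}(\xi,\eta).$$
Setting $\zeta=\eta$ gives $r\sigma_r=\gamma\sigma_{r-1}$. Thus $\sigma_r=\gamma^r\sigma_0/r!$, which completes the proof of Theorem 1. ∎

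## 6. Proof of Theorem 2

Here $X$ is compact, and we use one more known result. For smooth $v$, the kernel of $T_v$ satisfies, for every $M$ and uniformly in $x$,
$$p^{-n}T_v(x,x)=\sum_{r<M}p^{-r}b_r(v)(x)+O(p^{-M}).$$
The $b_r(v)$ are smooth, and $b_0(v)=\rho v$ for a fixed smooth function $\rho>0$. This is the near-diagonal expansion of [ILMM, §3] at $Z=Z'=0$, where the half-integer powers vanish by parity.

Consequently, for $u\in L^1$,
$$p^{-n}\operatorname{Tr}(T_uT_v)=\sum_{r<M}p^{-r}\int_X\operatorname{tr}\big(u\,b_r(v)\big)\,dv_X+O(p^{-M}).\tag{6.1}$$
If $q'$ is the exponent conjugate to $q$, Lemma 2.1(1) gives, for any operator $A$ on $\operatorname{Ran}P$,
$$|p^{-n}\operatorname{Tr}(AT_v)|\le C\|A\|_q\,|v|_{0,q'}.\tag{6.2}$$
These two facts imply
$$\liminf_{p\to\infty}\|T_u\|_q>0\qquad\text{for }0\ne u\in L^q.\tag{6.3}$$

**Part (a).** Fix a smooth real function $\phi$ with $d\phi\not\equiv0$, and fix $\varepsilon>0$. Put
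$$\lambda=\varepsilon\sqrt p,\qquad f=e^{\mathrm i\lambda\phi},\qquad g=e^{-\mathrm i\lambda\phi}.$$
Once $\lambda\ge1$, the Sobolev norms of order $j$ of $f$ and $g$ are at most $C_j\lambda^j$. By Theorem 1(a), uniformly on $X$,
$$p^{-N}C_N(f,g)=\varepsilon^{2N}\big(u+O(\lambda^{-1})\big),\qquad u=\gamma(d\phi,-d\phi)^N/N!\not\equiv0.$$
By Theorem 1(b), $\|R_{N+1}(f,g)\|_q\le C\varepsilon^{2N+2}$. Hence (6.3) gives
$$\liminf_{p\to\infty}\|R_N(f,g)\|_q\ge c\varepsilon^{2N}-C\varepsilon^{2N+2}.$$
The right side is positive for small $\varepsilon$. Since $|f|_{\alpha,q_1}|g|_{\beta,q_2}\le Cp^{(\alpha+\beta)/2}$, part (a) follows.

**Part (b).** If $f\in W^{N,q}$, then (1.3) follows from Theorem 1(b).

We prove the converse by induction on $N$. We may assume $f\in W^{N-1,q}$. For $N=1$ this is the hypothesis, and for $N>1$ it follows because (1.3) implies the same property for $N-1$.

Fix a smooth scalar $g$. Theorem 1(b) gives $\|R_N(f,g)\|_q=O(p^{-N+1/2})$. Comparing with (1.3) and using (6.3), we find $c_r=C_r(f,g)$ for $r<N$. Therefore
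$$\|R_N(f,g)\|_q=O(p^{-N}).\tag{6.4}$$

We next show that the distribution $C_N(f,g)$ lies in $L^q$. Fix a smooth $v$, and let $u\in W^{N-1,q}$ be arbitrary. Expand $T_gT_v$ to order $p^{-N-1}$ and apply (6.1). This gives
$$p^{-n}\operatorname{Tr}\big(R_N(u,g)T_v\big)=\sum_{j=0}^Np^{-j}\ell_j(u)+O(p^{-N-1}).$$
Each $\ell_j(u)$ is a sum of integrals of $u$ and of the $C_r(u,g)$, $r<N$, against fixed smooth sections. So each $\ell_j$ is continuous on $W^{N-1,q}$.

For smooth $u$ we have $R_N(u,g)=p^{-N}T_{C_N(u,g)}+O(p^{-N-1})$. Hence
$$\ell_j(u)=0\quad(j<N),\qquad\ell_N(u)=\int_X\operatorname{tr}\big(C_N(u,g)\,\rho v\big)\,dv_X.$$
By density these identities hold on $W^{N-1,q}$, with the integral read as a distributional pairing. Taking $u=f$ and using (6.2) and (6.4), we get $|\ell_N(f)|\le C|v|_{0,q'}$ with $C$ independent of $v$. By duality, $C_N(f,g)\in L^q$.

Finally, fix $x_0$. Choose smooth complex functions $\psi_1,\dots,\psi_n$ with $\psi_j(x_0)=0$ and $d\psi_j(\bar e_k)=\delta_{jk}$ at $x_0$. Consider the system
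$$u\longmapsto\big(C_N(u,\psi_j^N)\big)_{j=1}^n.$$
By Theorem 1(a) it has order $N$, and its $j$-th principal symbol at $x_0$ is a nonzero multiple of $\xi(e_j)^N\operatorname{Id}$. A nonzero real covector cannot vanish on all the $e_j$. So the principal symbol is injective at $x_0$, and hence near $x_0$.

Such a system has a local left parametrix of order $-N$, which maps $L^q$ to $W^{N,q}$ for $1<q<\infty$. The system sends $f$ into $L^q$, so $f\in W^{N,q}$ near $x_0$. Compactness of $X$ completes the proof. ∎

## 7. Proof of Corollary 3

(a) For $N-1\le\alpha\le N$, mollification at scale $h$ gives $f=f'+f''$ with
$$h^{N-1}|f'|_{N-1}+h^N|f''|_N\le Ch^\alpha|f|_\alpha.$$
Split $g$ likewise and apply the four cases of (1.2).

For $f,g\in C^k$, write $f=f'+f''$ with $|f'|_k\le\varepsilon$ and $f''$ smooth. Then (1.2) gives $p^k\|R_{k+1}(f,g)\|\le C\varepsilon|g|_k+O(p^{-1/2})$. Let $p\to\infty$ and then $\varepsilon\to0$.

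(b) The operator in question is $R_2(f,g)-R_2(g,f)$. Apply (a).

(c) Consider a product $p^{-i-j}T_{f_i}T_{g_j}$ of terms from two such families. If $i+j\ge N$, it is $O(p^{-N})$. Otherwise apply (1.2) with $N-i-j$ in place of $N$. By Theorem 1(a), $C_r(f_i,g_j)\in W^{N-i-j-r,\infty}$, as required.

(d) The field $\xi_f$ is Lipschitz. The function $g_t=g\circ\varphi_t$ is locally Lipschitz in $(t,x)$ and satisfies $\partial_tg_t=\{f,g_t\}$ almost everywhere. Gronwall's lemma gives $|g_t|_1\le e^{C|f|_2|t|}|g|_1$.

Put $U_s=e^{\mathrm ispT_f}$. For almost every $s$,
$$\frac d{ds}\,U_s^*T_{g_{t-s}}U_s=U_s^*\big(-\mathrm ip[T_f,T_{g_{t-s}}]-T_{\{f,g_{t-s}\}}\big)U_s.$$
By (b) with $(\alpha,\beta)=(2,1)$, this has norm at most $Cp^{-1/2}|f|_2|g_{t-s}|_1$. Integrating from $0$ to $t$ proves the estimate. ∎
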